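\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\Po}{Poincar\'e }

\begin{document}
\title{Lefschetz operations and the cd-index by linear algebra on flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Karu's theorem that the conewise polynomial
functions on the barycentric subdivision of a complete fan admit a
Lefschetz operation, and that the cd-index of the fan is non-negative.

Reisner's theorem is used once, to choose a basis in the space of real
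functions on the flags of the fan. The rest is linear algebra, with no
sheaves or homological algebra. The proof also applies to Gorenstein*
posets.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a complete fan in $\RR^n$, $n\geq 1$. Choose a vector
$z_\sigma$ in the relative interior of each nonzero cone $\sigma$. The
vectors belonging to a chain of cones span a simplicial cone, and these
cones form the barycentric subdivision $B\Delta$. Let $\cA(B\Delta)$ be
the ring of continuous complex-valued functions that are polynomial on
each cone of $B\Delta$.

Let $x_i$ be the conewise linear function whose value at $z_\sigma$ is
$1$ if $\dim\sigma=i$ and $0$ otherwise. Then $x_1,\ldots,x_n$ are
coordinates on every maximal cone of $B\Delta$. A function has degree
$\alpha\in\NN^n$ if on each maximal cone it is a constant multiple of
$x^\alpha$. This makes $\cA(B\Delta)$ a graded free module over
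$\CC[x_1,\ldots,x_n]$, with basis elements in degrees
$\alpha\in\{0,1\}^n$. The numbers of basis elements in these degrees are
the flag $h$-numbers of $\Delta$.

We record a $0/1$-vector as a word in non-commuting letters, writing $a$
for $0$ and $b$ for $1$. If $M$ is a graded free module with a basis in
such degrees, let $\Psi_M$ be the sum of the words of the basis elements,
and put $\Psi_\Delta=\Psi_{\cA(B\Delta)}$. By a theorem of Fine, Bayer
and Klapper \cite{BK}, $\Psi_\Delta$ is a polynomial in
\[ c=a+b, \qquad d=ab+ba, \]
the $cd$-index of $\Delta$. We write $\NN\langle c,d\rangle$ for the set
of polynomials in $c$ and $d$ with non-negative integer coefficients, and
$P\mapsto\overline{P}$ for the exchange of $a$ and $b$. This exchange
fixes $c$ and $d$.

Karu \cite{K2} explained the non-negativity of the $cd$-index by an
analogue of the Lefschetz operator of a projective toric variety. Our aim
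is an elementary proof of his theorem. We first recall its statement.

\subsection{Lefschetz Operations}

Let $A_l=\CC[x_l,\ldots,x_n]$, with $\deg x_i=e_i$, and let
$\omega_l=x_l\cdots x_nA_l$. For $l>n$ both are $\CC$. A {\em \Po module}
over $A_l$ is a finitely generated free module $M$, graded in
non-negative degrees, with a symmetric, degree preserving bilinear
pairing $\langle\cdot,\cdot\rangle:M\times M\to\omega_l$ that induces a
nondegenerate pairing on $M/(x_l,\ldots,x_n)M$. By Nakayama's lemma,
every homogeneous basis $\{u\}$ of $M$ has a homogeneous dual basis
$\{u^*\}$:
\[ \langle u,v^*\rangle=\delta_{u,v}\,x_l\cdots x_n. \]
Hence the degrees of $u$ and $u^*$ are complementary $0/1$-vectors, and
$\Psi_M$ is a sum of words of length $n-l+1$.

For $l\leq n$, split $M/x_lM=M^0\oplus M^1$ according to the
$e_l$-component of the degree. Suppose that $L:M\to M$ is a self-adjoint
endomorphism of degree $e_l$ which induces an exact sequence
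\begin{equation}\label{eq-L}
 0\to M^0\stackrel{L}{\to}M^1\to Q\to 0, \qquad x_{l+1}Q=0.
\end{equation}
Let $C$ be the quotient of $M^0/x_{l+1}M^0$ by the kernel of the induced
map to $M^1/x_{l+1}M^1$. (For $l=n$ we read $x_{n+1}$ as $0$; then $Q=0$
and $C=M^0$.) These modules carry the pairings
\begin{equation}\label{eq-pair}
 \langle u,v\rangle_C=\frac{\langle u,Lv\rangle}{x_l},\qquad
 \langle u,v\rangle_Q=\frac{\langle L^{-1}(x_{l+1}u),v\rangle}{x_lx_{l+1}},
\end{equation}
where the numerators are computed on representatives and taken in
$\omega_l/(x_l,x_{l+1})\omega_l=x_l\cdots x_nA_{l+2}$. Let
$C'=C\otimes_{A_{l+2}}A_{l+1}$, with the pairing extended bilinearly, and
let $Q'$ be $Q$ with all degrees lowered by $e_l$.

\begin{definition}[\cite{K2}]\label{def-LO}
A \Po module $M$ over $A_l$ {\em has a Lefschetz operation} if either
$l>n$, or there is a self-adjoint $L$ of degree $e_l$ satisfying
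(\ref{eq-L}) for which $C'$ and $Q'$ are \Po modules, over $A_{l+1}$ and
$A_{l+2}$ respectively, that have Lefschetz operations.
\end{definition}

The module $\cA(B\Delta)$ is a \Po module over $A_1$; we recall its
pairing in Section~\ref{sec-pairing}.

\begin{theorem}[Karu \cite{K2}]\label{thm-main}
For every complete fan $\Delta$ in $\RR^n$, the $A_1$-module
$\cA(B\Delta)$ has a Lefschetz operation, and
$\Psi_\Delta\in\NN\langle c,d\rangle$.
\end{theorem}

We prove the second assertion first, by a recursion on subspaces of the
space of real functions on the flags of $\Delta$. Each subspace $K$ in
the recursion gets a nondegenerate diagonal form and an isotropic
subspace $U$. In the filtration $U\subset U^\perp\subset K$, the dual
pair $U$, $K/U^\perp$ accounts for the $cd$-monomials beginning with $c$,
and $U^\perp/U$ accounts for those beginning with $d$. The existence of
the $cd$-index is proved along the way. We then write down a Lefschetz
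operation in a basis. Karu's conjecture \cite{K2} that one can use
multiplication by general conewise linear functions is not addressed
here.

Non-negativity of the $cd$-index was proved by Stanley \cite{S} for
$S$-shellable spheres, which include the boundaries of polytopes; see
\cite{CGS,GW} for the extension to $S$-partitionable posets. For all
complete fans and Gorenstein* posets it is due to Karu \cite{K1}. His
argument was reworked by Ehrenborg and Karu \cite{EK} and translated into
commutative algebra by Murai and Yanagawa \cite{MY}. These proofs first
develop a duality theory for Cohen--Macaulay sheaves or modules on a
poset. The proof in \cite{K2}, which is given for fans only, uses
minimally flabby sheaves with pairings, their cellular complexes, and the
Kleiman--Bertini theorem.

We take two ideas from \cite{K1,K2}: removing one letter $c$ or $d$ at a
time, and doing so with a generic self-duality. In particular,
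Lemma~\ref{lem-weight} is the counterpart of the generic diagonal
operator in \cite{K2}. The simplification comes from keeping every step
inside one Euclidean space. A sheaf is replaced by an invariant subspace,
the Cohen--Macaulay condition by the existence of a suitable basis,
duality theory by the dual basis, and transversality by the positivity of
a sum of squares. No result of the papers just mentioned is used.

\section{Functions on Flags}

Vector spaces in this section are real and finite dimensional.

\subsection{Adapted Bases}

Let $K$ and $W$ be subspaces of a vector space. A basis $\cB$ of $K$ is
{\em adapted} to $W$ if $\cB\cap W$ spans $K\cap W$. Equivalently, a
vector of $K$ lies in $W$ exactly when all basis vectors occurring in its
expansion do. Such a basis has the following properties.
\begin{itemize}
\item[(A1)] Every subset of $\cB$ is a basis of its span adapted to $W$.
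\item[(A2)] If $\cB$ is adapted to $W_1,\ldots,W_r$, it is adapted to all
their intersections. By inclusion-exclusion, the number of basis vectors
that lie in a prescribed set of the $W_i$ and in no others is the same
for all such bases.
\item[(A3)] If $W\subset K$ and $K$ has a nondegenerate symmetric form,
then the dual basis $\{v^*\}_{v\in\cB}$ is adapted to $W^\perp$, and
$v^*\in W^\perp$ if and only if $v\notin W$.
\end{itemize}

Adapted bases, and statements such as the next lemma, belong to the
theory of distributive lattices of subspaces \cite[Chapter~1]{PP}. We
give a direct proof by the usual symmetric exchange of basis vectors.

\begin{lemma}\label{lem-exch}
Let $U\subset U'$ and $W_1,\ldots,W_r$ be subspaces of $K$. If $K$ has a
basis $\cB$ adapted to $U,W_1,\ldots,W_r$ and a basis $\cB'$ adapted to
$U',W_1,\ldots,W_r$, then it has a basis adapted to all these subspaces.
\end{lemma}

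{\bf Proof.} Choose $\cB'$ so that $\cB\cap\cB'$ is as large as possible.
It suffices to show that $\cB\cap U\subset\cB'$. Suppose that
$u\in\cB\cap U$ is not in $\cB'$. Expanding $u$ in $\cB'$ and each term
back in $\cB$, we find $u'\in\cB'$ such that $u'$ occurs in the expansion
of $u$ and $u$ occurs in the expansion of $u'$. Then $u$ and $u'$ both
lie in $U'$, and they lie in the same $W_i$. Also $u'\notin\cB$, since
otherwise $u'=u$. Replacing $u'$ by $u$ in $\cB'$ gives a basis with the
same number of vectors in each of $U',W_1,\ldots,W_r$. It is therefore
adapted to them, and it has one more vector in common with $\cB$, a
contradiction. \qed

\subsection{The Space $V$}

Let $X$ be the set of flags $\xi=(\sigma_1<\ldots<\sigma_n)$ in $\Delta$,
where $\dim\sigma_i=i$. We identify flags with maximal cones of
$B\Delta$. Exactly one other flag $s_i\xi$ differs from $\xi$ only in
position $i$, and the cones $\xi$ and $s_i\xi$ lie on opposite sides of
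their common wall $x_i=0$. The new cone in position $i$ depends only on
the cones in positions $i-1,i,i+1$, so
\[ s_i^2=1, \qquad s_is_j=s_js_i \quad\text{for } |i-j|\geq 2. \]

Let $V=\RR^X$ be the space of real functions on $X$, with the Euclidean
product $\sum_\xi f(\xi)g(\xi)$. The involutions $s_i$ act on $V$, and we
put
\[ V_i=\{f\in V: s_if=f\}. \]
For $v\in V$ and $1\leq k\leq n+1$, let $w_k(v)$ be the word with one
letter for each $j=k,\ldots,n$, namely $a$ if $v\in V_j$ and $b$
otherwise. If $K\subset V$ has a basis $\cB$ adapted to $V_k,\ldots,V_n$,
define
\[ \Psi_k(K)=\sum_{v\in\cB}w_k(v). \]
By (A2) this does not depend on $\cB$.

The next lemma is the familiar passage from multigraded free modules to
split families of subspaces (compare \cite{Kl}). It rests on two
classical facts. The ring of real continuous conewise polynomial
functions on a simplicial fan is the Stanley--Reisner ring of the
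underlying simplicial complex \cite{Bi}, and the Stanley--Reisner ring of
a triangulated sphere is Cohen--Macaulay \cite{R}.

\begin{lemma}\label{lem-basis}
The space $V$ has a basis adapted to $V_1,\ldots,V_n$, and
$\Psi_1(V)=\Psi_\Delta$.
\end{lemma}

{\bf Proof.} Let $R\subset\cA(B\Delta)$ be the ring of real-valued
functions, so that $\cA(B\Delta)=R\otimes\CC$. In a complete fan, the
maximal cones containing a given cone are connected through walls
containing that cone. Hence polynomials
$f_\xi\in\RR[x_1,\ldots,x_n]$, $\xi\in X$, define an element of $R$ if
and only if $f_\xi\equiv f_{s_i\xi} \pmod{x_i}$ for all $\xi$ and $i$.
The part of $R$ of degree $\alpha$ is thus
\begin{equation}\label{eq-R}
 R^\alpha=x^\alpha\cdot\bigcap_{i:\,\alpha_i=0}V_i.
\end{equation}
The ring $R$ is Cohen--Macaulay, and by (\ref{eq-R}) it is finite over
its polynomial subring $\RR[x_1,\ldots,x_n]$. It is therefore a graded
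free module over this subring.

Write a homogeneous basis as $\{x^{\alpha(v)}v\}_{v\in\cB}$ with
$v\in V$. For each $\alpha$, the vectors $v$ with $\alpha(v)\leq\alpha$
form a basis of the intersection in (\ref{eq-R}). Taking all entries of
$\alpha$ large shows that $\cB$ is a basis of $V$, and then
$\alpha=(1,\ldots,1)$ shows that all $\alpha(v)$ are $0/1$-vectors.
Taking $\alpha_i=0$ and the other entries large shows that the $v$ with
$\alpha(v)_i=0$ form a basis of $V_i$. So $\cB$ is adapted, and $w_1(v)$
is the word of $\alpha(v)$. \qed

\subsection{Weighted Pairings}\label{sec-pairing}

A weight $\lambda\in V$ defines a symmetric form
\[ \beta_\lambda(f,g)=\sum_{\xi\in X}\lambda(\xi)f(\xi)g(\xi) \]
on $V$, for which multiplication by any function is self-adjoint.

\begin{lemma}\label{lem-iso}
If $s_j\lambda=-\lambda$, then $s_j$ is skew-adjoint for $\beta_\lambda$,
and $\beta_\lambda$ vanishes on $V_j$. If moreover $\beta_\lambda$ is
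nondegenerate on an $s_j$-stable subspace $K$, then $K\cap V_j$ is its
own orthogonal complement in $K$.
\end{lemma}

{\bf Proof.} The substitution $\xi\mapsto s_j\xi$ gives
$\beta_\lambda(s_jf,g)=-\beta_\lambda(f,s_jg)$. So the form vanishes on
each of the two eigenspaces of $s_j$. The two eigenspaces in $K$ then
have dimension at most $\frac12\dim K$. They span $K$, so equality
holds. \qed

\medskip

Let $\varepsilon(\xi)$ be the sign of
$\det(z_{\sigma_1},\ldots,z_{\sigma_n})$. Then
$s_j\varepsilon=-\varepsilon$ for all $j$, and $\beta_\varepsilon$ is
nondegenerate on $V$. Let $\{v^*\}$ be the $\beta_\varepsilon$-dual of
the basis in Lemma~\ref{lem-basis}. By Lemma~\ref{lem-iso} and (A3), it
is adapted to $V_1,\ldots,V_n$, and $w_1(v^*)=\overline{w_1(v)}$. Hence
\begin{equation}\label{eq-sym}
 \Psi_\Delta=\overline{\Psi_\Delta}.
\end{equation}

The pairing on $\cA(B\Delta)$, taken from \cite{Br,K2}, is
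$\langle f,g\rangle=\sum_\xi\varepsilon(\xi)f_\xi g_\xi$. Its values lie
in $\omega_1$ because the terms of $\xi$ and $s_i\xi$ cancel modulo
$x_i$. The elements $x^{(1,\ldots,1)-\alpha(v)}v^*$ lie in $R$ by
(\ref{eq-R}) and are dual to the basis $\{x^{\alpha(v)}v\}$. So
$\cA(B\Delta)$ is indeed a \Po module.

\section{The Main Construction on Subspaces}

\subsection{Admissible Subspaces}

For $1\leq k\leq n+1$, let $E_k$ be the following set of operators on
$V$:
\begin{itemize}
\item the involutions $s_j$ with $j>k$;
\item the multiplications by functions that depend only on
$(\sigma_k,\ldots,\sigma_n)$.
\end{itemize}
These operators are self-adjoint for the Euclidean product, and
$E_k\supset E_{k+1}$. The involution $s_k$ commutes with every operator
in $E_{k+1}$, so
\begin{equation}\label{eq-stable}
 V_k \text{ is stable under } E_{k+1}.
\end{equation}

\begin{definition}
A subspace $K\subset V$ is {\em $k$-admissible} if it is stable under
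$E_k$ and has a basis adapted to $V_k,\ldots,V_n$. For such $K$ we put
\[ \Phi_k(K)=a\,\Psi_k(K)+b\,\overline{\Psi_k(K)}. \]
\end{definition}

If $K$ is $k$-admissible and $k\leq n$, then $K\cap V_k$ is
$(k+1)$-admissible, by (\ref{eq-stable}) and (A1). In particular, $V$ is
$1$-admissible and $V_1$ is $2$-admissible. The words of $\Psi_\Delta$
that begin with $a$ add up to $a\Psi_2(V_1)$, so (\ref{eq-sym}) gives
\begin{equation}\label{eq-start}
 \Psi_\Delta=\Phi_2(V_1).
\end{equation}

\begin{lemma}\label{lem-weight}
Let $K$ be $k$-admissible, $k\leq n$. There is a weight $\lambda$ such
that $s_j\lambda=-\lambda$ for all $j\geq k$ and $\beta_\lambda$ is
nondegenerate on $K$.
\end{lemma}

{\bf Proof.} Call $(\sigma_1,\ldots,\sigma_{k-1})$ the head of a flag and
$(\sigma_k,\ldots,\sigma_n)$ its tail. Take a real parameter $t_\eta$ for
each head $\eta$, and put $\lambda(\xi)=\varepsilon(\xi)t_\eta$ if $\xi$
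has head $\eta$. For $j\geq k$ the involution $s_j$ does not change
heads, so $s_j\lambda=-\lambda$.

The space $K$ is stable under multiplication by the indicator function of
each tail $\tau$. Hence $K=\bigoplus_\tau K_\tau$, where $K_\tau$ is
supported on the flags with tail $\tau$, and this sum is orthogonal for
$\beta_\lambda$. The Gram determinant of $\beta_\lambda$ on $K_\tau$ is a
polynomial in the parameters. Flags with tail $\tau$ have distinct heads,
so some choice of parameters makes $\lambda=1$ on all of them, and then
$\beta_\lambda$ is positive definite on $K_\tau$. Thus none of these
finitely many polynomials is zero, and we choose a point where none of
them vanishes. \qed

\begin{lemma}\label{lem-main}
If $K$ is $k$-admissible, then $\Phi_k(K)\in\NN\langle c,d\rangle$.
\end{lemma}

{\bf Proof.} We use descending induction on $k$, starting from
$\Phi_{n+1}(K)=(\dim K)\,c$. Let $k\leq n$, take $\beta_\lambda$ from
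Lemma~\ref{lem-weight}, and write $\perp$ for its orthogonal complement
in $K$. Put $U=K\cap V_k$, and $K_j=K\cap V_j$ for $j>k$. By
Lemma~\ref{lem-iso},
\[ U\subset U^\perp, \qquad K_j^\perp=K_j. \]
The space $K$ has a basis adapted to $U$ and all $K_j$. Its dual is
adapted to $U^\perp$ and all $K_j$. By Lemma~\ref{lem-exch} there is a
basis $\cB$ adapted to $U$, $U^\perp$ and all $K_j$. Divide it into
\[ \cB_1=\cB\cap U,\qquad \cB_2=(\cB\cap U^\perp)\setminus U,\qquad
   \cB_3=\cB\setminus U^\perp, \]
and let $P_i=\sum_{v\in\cB_i}w_{k+1}(v)$. By (A3), the dual of $\cB$ is
adapted to the same subspaces, and $v\mapsto v^*$ interchanges the first
and third classes, preserves the second, and exchanges the letters $a$
and $b$ in $w_{k+1}(v)$. By (A2), both bases give the same $P_i$. Hence
$P_3=\overline{P_1}$ and $P_2=\overline{P_2}$. Since
$P_1=\Psi_{k+1}(U)$, we get
\[ \Psi_k(K)=aP_1+bP_2+b\overline{P_1}=\Phi_{k+1}(U)+bP_2. \]
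It follows that $\overline{\Psi_k(K)}=\Phi_{k+1}(U)+aP_2$, and so
\begin{equation}\label{eq-rec}
 \Phi_k(K)=c\,\Phi_{k+1}(U)+d\,P_2.
\end{equation}
The space $U$ is $(k+1)$-admissible. If $k=n$, then $P_2=|\cB_2|$ and we
are done. If $k<n$, it remains to find a $(k+2)$-admissible $N$ with
$P_2=\Phi_{k+2}(N)$.

Let $p:V\to V$ be the Euclidean orthogonal projection with kernel $U$,
and put
\[ N=p(U^\perp\cap V_{k+1}). \]
The operators in $E_{k+1}$ preserve $K$ and $U$. They are self-adjoint
for the Euclidean product, so they commute with $p$. They are
self-adjoint or skew-adjoint for $\beta_\lambda$, so they preserve
$U^\perp$. Together with (\ref{eq-stable}) for $V_{k+1}$, this shows that
$N$ is stable under $E_{k+2}$.

The vectors $p(v)$, $v\in\cB_2\cap V_{k+1}$, form a basis of $N$. For $f$
in the span of $\cB_2$ and $j\geq k+2$ we have
\[ f\in V_j \iff p(f)\in V_j. \]
The forward implication holds because $p$ commutes with $s_j$. For the
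converse, note that $p(f)\in f+U\subset K$. So the expansion of $f$ in
the adapted basis $\cB$ is that of $p(f)$ with the terms from $\cB_1$
deleted. By (A1) and this equivalence, our basis of $N$ is adapted to
$V_{k+2},\ldots,V_n$, and $w_{k+2}(p(v))=w_{k+2}(v)$. Thus $N$ is
$(k+2)$-admissible, and the words of $P_2$ that begin with $a$ add up to
$a\Psi_{k+2}(N)$. As $P_2=\overline{P_2}$, we conclude that
$P_2=\Phi_{k+2}(N)$. \qed

\begin{example}
Let $n=3$ and let $f_i$ be the number of $i$-dimensional cones. The space
$K=V_1$ consists of the functions of $(\sigma_2,\sigma_3)$ and has
dimension $2f_2$. Its subspace $U$ consists of the functions of
$\sigma_3$. So $|\cB_2|=2f_2-2f_3$ and $\dim N=f_2-f_3=f_1-2$. Since
$U\cap V_3$ consists of the constants, $\Phi_3(U)=c^2+(f_3-2)d$. Now
(\ref{eq-rec}) gives $\Psi_\Delta=c^3+(f_3-2)cd+(f_1-2)dc$.
\end{example}

\subsection{The Lefschetz Operation}

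We return to modules over $\CC$.

\begin{lemma}\label{lem-LO}
A \Po module $M$ over $A_l$ with $\Psi_M\in\NN\langle c,d\rangle$ has a
Lefschetz operation.
\end{lemma}

{\bf Proof.} We use descending induction on $l$, the case $l>n$ being
trivial. Write $\Psi_M=cF+dG$ with $F,G\in\NN\langle c,d\rangle$, where
$G=0$ if $l=n$. Fix a homogeneous basis of $M$. The words of $\Psi_M$
beginning with $a$ add up to $aF+abG$. So we can divide the corresponding
basis elements into two sets $\cB_c$ and $\cB_d$, whose words add up to
$aF$ and $abG$. Since $F=\overline{F}$ and $G=\overline{G}$, each set has
an involution $u\mapsto\tilde u$, which changes the word $aw$ to
$a\overline{w}$ on $\cB_c$, and the word $abw$ to $ab\overline{w}$ on
$\cB_d$. (If $w$ is empty, take $\tilde u=u$.) Using the dual basis,
define
\[ Lu=\begin{cases}
 \tilde u^* & \text{if $u\in\cB_c$,}\\
 x_{l+1}\tilde u^* & \text{if $u\in\cB_d$,}\\
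 0 & \text{for the other basis elements.}
\end{cases} \]
The word of $\tilde u^*$ is $bw$ in the first case and $baw$ in the
second, so $L$ has degree $e_l$. The only nonzero entries of the matrix
$\langle Lu,v\rangle$ are those with $v=\tilde u$, and they are constant
on each of $\cB_c$ and $\cB_d$. So $L$ is self-adjoint.

The elements $u\in\cB_c\cup\cB_d$ give an $A_{l+1}$-basis of $M^0$, and
the elements $\tilde u^*$ give one of $M^1$. In these bases $L$ is
diagonal with entries $1$ and $x_{l+1}$. Hence (\ref{eq-L}) holds, $C'$
is free over $A_{l+1}$ on $\cB_c$, and $Q'$ is free over $A_{l+2}$ on
$\{u^*:u\in\cB_d\}$. The pairings (\ref{eq-pair}) are
\[ \langle u,v\rangle_C=\delta_{\tilde u,v}\,x_{l+1}\cdots x_n,\qquad
   \langle u^*,v^*\rangle_Q=\delta_{\tilde u,v}\,x_{l+2}\cdots x_n. \]
Thus $C'$ and $Q'$ are \Po modules with $\Psi_{C'}=F$ and
$\Psi_{Q'}=\overline{G}=G$. By induction they have Lefschetz
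operations. \qed

\medskip

We can now prove Theorem~\ref{thm-main}. By (\ref{eq-start}) and
Lemma~\ref{lem-main}, $\Psi_\Delta=\Phi_2(V_1)$ lies in
$\NN\langle c,d\rangle$. Lemma~\ref{lem-LO} then gives a Lefschetz
operation on $\cA(B\Delta)$. \qed

\begin{remark}
The proof applies to any Gorenstein* poset, with $\cA(B\Delta)$ replaced
by the Stanley--Reisner ring of the order complex of its proper part.
That complex is a real homology sphere. Each face of codimension one lies
in two facets, which defines the $s_i$, and the fundamental class gives
$\varepsilon$. The facets containing a given face are connected through
faces of codimension one containing it, which gives (\ref{eq-R}). The
ring is Cohen--Macaulay by \cite{R}. We used no other property of fans.
\end{remark}

\end{document}
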